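\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}

\begin{document}

\title[Anti-canonical birationality via one pencil]{On the anti-canonical birationality of $\bQ$-Fano threefolds via one pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Chen and C. Jiang showed that the anti-$m$-canonical map is birational for $m\geq 39$ on every $\bQ$-Fano $3$-fold, and for $m\geq 97$ on every weak $\bQ$-Fano $3$-fold. We give a short proof of both statements from a single numerical criterion. The argument lowers the two bounds to $33$ and $89$, and the first of these is optimal.
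\end{abstract}

\maketitle

\section{\bf Introduction}

The ground field is algebraically closed of characteristic $0$. Enlarging it changes neither our hypotheses nor our conclusions, so we take it to be uncountable. Our terminology for singularities is that of \cite{KM}.

As in \cite{CJ}, a {\it weak $\bQ$-Fano $3$-fold} is a projective $\bQ$-factorial terminal $3$-fold $X$ with $-K_X$ nef and big, and a {\it $\bQ$-Fano $3$-fold} is one which also has $\rho(X)=1$. We write $\varphi_{-m}$ for the map given by $|-mK_X|$. For such a map, ``birational'' means birational onto the image.

\begin{prob}[{cf. \cite[Problem 1.1]{CJ}}]\label{problem}
From which value of $m$ onwards is $\varphi_{-m}$ birational on every (weak) $\bQ$-Fano $3$-fold?
\end{prob}

\begin{example}[{\cite[List 16.6, No.~95]{Fletcher}}]\label{X66}
A general $X_{66}\subset\bP(1,5,6,22,33)$ is $\bQ$-Fano with $\OO(-K)=\OO(1)$. Its map $\varphi_{-32}$ factors through the double cover of $\bP(1,5,6,22)$. So the answer is at least $33$.
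\end{example}

M. Chen \cite{C} gave a bound depending on the Gorenstein index. The main result of Chen and Jiang \cite[Theorems 1.6 and 1.8]{CJ} is that $m\geq 39$ suffices for $\bQ$-Fano $3$-folds and $m\geq 97$ for weak ones. In the weak case they later reached $52$ on a suitable birational model \cite{CJ2}, and Jiang and Zou \cite{JZ} reached $59$ on $X$ itself. For $\bQ$-Fano $3$-folds we know of no earlier improvement of $39$.

The papers \cite{CJ,CJ2,JZ} start from the theorem of J. A. Chen and M. Chen \cite{CC} that $h^0(-8K_X)\geq 2$ and $-K_X^3\geq\frac1{330}$. This provides a first pencil. They then look for a second system $|-m_1K_X|$ not composed with that pencil. Bounding $m_1$, and balancing it against the indices of the singularities, requires a long analysis of baskets.

We start from the same theorem, but we need no second system and no packing or listing of baskets. We prove the following statements, which contain the birationality theorems of \cite{CJ}.

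\begin{thm}\label{main1}
On any $\bQ$-Fano $3$-fold, $\varphi_{-m}$ is birational for every $m\geq 33$.
\end{thm}

In view of Example \ref{X66}, this settles Problem \ref{problem} for $\bQ$-Fano $3$-folds.

\begin{thm}\label{main2}
On any weak $\bQ$-Fano $3$-fold, $\varphi_{-m}$ is birational for every $m\geq 89$.
\end{thm}

Here is the criterion behind them (Corollary \ref{criterion}). Let $D$ be an irreducible general member of a pencil, and suppose that $-\mu K_X-D$ is $\bQ$-effective. Then $\varphi_{-m}$ is birational as soon as
\[
(m+1)(m+1-3\mu)(K_X^2\cdot D)>9 .
\]
Each of the bounds $39$ and $89$ follows in a few lines from a lower bound for $(K_X^2\cdot D)$. Only the last subsection is specific to the bound $33$.

Several ideas are borrowed. A Reider-type theorem is applied to a member of a pencil in \cite[Theorem 5.9]{CJ2} and \cite[Section 3]{JZ}, which are the closest precedents of our criterion. There the degrees of moving curves are bounded through the local indices of $X$. Our main new point is a bound depending only on $\mu$ and $(K_X^2\cdot D)$ (Proposition \ref{curves}). It is modelled on \cite[Theorem 3.2]{C} and \cite[Proposition 5.7]{CJ}, with a Zariski decomposition in place of the second system. The idea of applying Reid's formula to a component of an anti-pluricanonical divisor comes from Alexeev \cite[2.18]{A} and \cite[Theorem 3.2]{CJ}. No result of \cite{CJ,CJ2,JZ} is assumed.

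\begin{remark}
Theorem \ref{main2} extends to canonical singularities by passing to a crepant $\bQ$-factorial terminal model. Its constant is weaker than that of \cite{JZ}, and its interest lies in the proof. The non-pencil statements \cite[Theorems 1.4 and 1.7]{CJ}, which serve there as steps towards birationality, are bypassed and not reproved.
\end{remark}

Section \ref{prelim} lists the quoted results and fixes a pencil. Sections \ref{sec surfaces} and \ref{sec curves} bound from below the degrees of its members and of the moving curves on them. Section \ref{sec bir} contains the criterion and the proofs of the theorems.

\section{\bf Preliminaries}\label{prelim}

From now on $X$ is a weak $\bQ$-Fano $3$-fold, $V:=-K_X^3$, $P_{-m}:=h^0(X,-mK_X)$, and $r_X$ is the Cartier index of $K_X$. Sections of divisors are regarded as rational functions. A {\it nef curve} on a smooth projective surface is an integral curve $C$ with $C^2\geq 0$.

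\subsection{Quoted results}

\begin{thm}[{\cite[Theorem 1.1]{CC}}]\label{CC}
One has $P_{-8}\geq 2$ and $V\geq \frac{1}{330}$.
\end{thm}

Besides Zariski decomposition and the Hodge index theorem, we use the following general facts about a projective variety $W$.
\begin{itemize}
\item[(A)] If $W$ is klt and $G$ is a $\bQ$-Cartier Weil divisor with $G-K_W$ nef and big, then $H^i(W,G)=0$ for $i>0$ \cite[Theorem 1-2-5]{KMM}.
\item[(B)] If $W$ is smooth and $A$ is a nef and big $\bQ$-divisor whose fractional part has simple normal crossing support, then $H^1(W,K_W+\roundup{A})=0$ \cite[\S1-2]{KMM}. On a surface the condition on the support is unnecessary \cite[Theorem 5.1]{Sakai1}.
\item[(C)] If $\dim W=3$ and $A,B$ are nef $\bQ$-divisors with $A^3>3(A^2\cdot B)$, then $A-B$ is big \cite[Theorem 2.2.15]{Laz}.
\end{itemize}

\subsection{The pencil}\label{pencil}

Let $m_0\leq 8$ be the least positive integer with $P_{-m_0}\geq 2$. Choose a pencil in $|-m_0K_X|$ and a resolution $\pi:Y\to X$ on which it becomes a morphism. Since $h^1(\OO_Y)=h^1(\OO_X)=0$, the Stein factorization is a fibration $f:Y\to\bP^1$. Let $S_0$ be a general fiber and put $D:=\pi_*S_0$. Then
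\begin{equation}\label{D}
h^0(D)\geq 2,\qquad |-m_0K_X-D|\neq\emptyset,\qquad \pi^*D\geq S_0 .
\end{equation}
Put $L:=\pi^*(-K_X)$ and write $K_Y=-L+E$, where $E\geq 0$ is exceptional.

Call $\mu\in\bQ_{>0}$ {\it admissible} if $\mu L\equiv S_0+F$ for some effective $\bQ$-divisor $F$. By (\ref{D}), $\mu=8$ is admissible. Once an admissible $\mu$ and a divisor $F$ are fixed, we blow up $Y$ further, pulling back $F$, so that $\Supp L\cup\Supp F$ has simple normal crossings. We then take a general fiber $S$ and put
\[
H:=L|_S,\qquad \xi:=H^2=(K_X^2\cdot D).
\]
The surface $S$ is smooth, $H$ is nef and big, and we may take $K_S=K_Y|_S=-H+E|_S$.

\begin{lem}\label{lift}
Let $j\in\{1,2\}$ and let $n$ be a positive integer with $n+1>j\mu$. Put
\[
M_{n,j}:=((n+1)L-jF)|_S\equiv(n+1-j\mu)H .
\]
Then the restriction map
\[
H^0\big(Y,K_Y+\roundup{(n+1)L-jF}-(j-1)S\big)\longrightarrow H^0(S,K_S+\roundup{M_{n,j}})
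\]
is surjective. Moreover,
\begin{align}
H^0(Y,K_Y+\roundup{(n+1)L-jF})&\subset H^0(X,-nK_X),\label{incl1}\\
H^0(S,K_S+\roundup{M_{n,1}})&\subset H^0(S,\rounddown{nH}).\label{incl2}
\end{align}
\end{lem}

\begin{proof}
Since $S$ is general, the round-up commutes with restriction to $S$. Surjectivity follows from (B), applied to $(n+1)L-jF-jS\equiv(n+1-j\mu)L$. The divisor on the left of (\ref{incl1}) has push-forward at most $-nK_X$, which gives that inclusion. Every nonzero $\phi\in H^0(X,-nK_X)$ satisfies $\divv\phi+nL\geq 0$ on $Y$. Restricting to $S$ and using surjectivity for $j=1$ gives (\ref{incl2}).
\end{proof}

\subsection{Reid's formula}

Reid \cite[10.2, 10.3]{YPG} attaches to $X$ a basket of points $Q$ of type $\frac1{r_Q}(1,-1,b_Q)$. The index of each non-Gorenstein point of $X$ occurs among the $r_Q$, and $r_X$ is their least common multiple. Every Weil divisor $G$ satisfies
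\begin{equation}\label{RR}
\chi(G)=1+\tfrac1{12}G(G-K_X)(2G-K_X)+\tfrac1{12}(G\cdot c_2)+\sum_Qc_Q(G).
\end{equation}
Here, if $(b,r)=(b_Q,r_Q)$ and $G$ has local type $iK_X$ at $Q$ with $i\geq0$, then
\[
c_Q(G)=-\frac{i(r^2-1)}{12r}+\sum_{l=0}^{i-1}\frac{\overline{lb}\,(r-\overline{lb})}{2r}.
\]
The bar denotes the residue modulo $r$, and the expression depends only on $i$ modulo $r$. Also
\begin{equation}\label{c2}
(-K_X\cdot c_2)=24-\sum_Q\Big(r_Q-\frac1{r_Q}\Big)\geq 0,
\end{equation}
where the inequality is due to \cite{KMMT}. In particular $r_Q\leq 24$.

\subsection{Denominators of intersection numbers}

\begin{lem}[{cf. \cite[Proposition 2.4, Lemma 4.1]{CJ}}]\label{index}
For any Weil divisors $G_1,G_2$ on $X$, the number $r_X(K_X\cdot G_1\cdot G_2)$ is an integer. Furthermore $r_X\leq 840$.
\end{lem}

\begin{proof}
The Cartier divisor $r_XK_X$ is linearly equivalent to a difference of two very ample surfaces missing the finite set $\operatorname{Sing}X$. This proves the first claim.

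Write $r_X=q_1\cdots q_n$, where $q_1<\dots<q_n$ are powers of distinct primes. Each $q_i$ divides some $r_Q$. The increasing function $g(r)=r-\frac1r$ satisfies $g(ab)\geq g(a)+g(b)$ for $a,b\geq1$, so (\ref{c2}) gives $\sum g(q_i)\leq 24$. As $g(2)+g(3)+g(5)+g(7)+g(11)>24$, we get $n\leq4$, and hence $\sum q_i\leq 25$. If $n\leq3$, then $r_X\leq(25/3)^3<840$.

Let $n=4$. Then $q_1\leq3$, because $g(4)+g(5)+g(7)+g(9)>24$, and $q_2\leq5$, because $2+7+8+9>25$. Thus $(q_1,q_2)$ is $(2,3)$, $(2,5)$, $(3,4)$ or $(3,5)$. Correspondingly $q_3q_4$ is at most $7\cdot13$, $7\cdot11$, $5\cdot11$ or $7\cdot8$. In each case $r_X\leq840$.
\end{proof}

\section{\bf How small can a moving surface be?}\label{sec surfaces}

Lemma \ref{index} gives $\xi\geq\frac1{840}$, which is enough for Theorem \ref{main2}. When $\rho(X)=1$, Reid's formula gives a further estimate.

\begin{prop}\label{42}
Assume $\rho(X)=1$ and put $y:=(-K_X\cdot D^2)$. Then $y=\frac1{42}$ or $y\geq\frac1{30}$.
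\end{prop}

\begin{proof}
The divisor $D$ is ample. So $y>0$, and by (A)
\[
h:=\chi(D)-\chi(D+K_X)=h^0(D)-h^0(D+K_X).
\]
By (\ref{D}) and the minimality of $m_0$, we have $h^0(D+K_X)\leq P_{-(m_0-1)}\leq1$. Hence $h\geq1$. On the other hand, subtracting the formulae (\ref{RR}) for $D$ and $D+K_X$ and using the equality in (\ref{c2}) gives
\[
y=2h-4+\sum_Qu_Q,\qquad u_Q=\frac{a_Q(r_Q-a_Q)}{r_Q},
\]
for certain integers $0\leq a_Q\leq r_Q/2$. Each nonzero $u_Q$ is at least $\frac12$, and the possible nonzero values below $\frac{23}{15}$ are
\[
1-\tfrac1r\ \ (r=2,3,\dots,\infty),\qquad \tfrac65,\quad\tfrac43,\quad\tfrac{10}7,\quad\tfrac32 .
\]

Suppose $y<\frac1{30}$. Then $h=1$ and $\sum u_Q=2+y$. A single nonzero term would give $y\geq\frac1{24}$, and four or more would give $y\geq\frac16$.

Suppose there are two. The larger lies strictly between $1$ and $\frac{23}{15}$, so it belongs to $\{\frac65,\frac43,\frac{10}7,\frac32\}$. The smaller is then below $\frac56$, so it belongs to $\{\frac12,\frac23,\frac34,\frac45\}$. Their sum either has denominator at most $28$ or equals $\frac{10}7+\frac45=2+\frac8{35}$. Both are impossible.

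So there are three nonzero terms, each below $\frac{31}{30}$. Hence $y=1-\frac1p-\frac1q-\frac1r$ with $p,q,r\in\{2,3,\dots,\infty\}$. As in Hurwitz's bound for automorphisms of curves, the two smallest positive numbers of this form are $\frac1{42}$ and $\frac1{24}$. Thus $y=\frac1{42}$.
\end{proof}

\section{\bf How small can a moving curve be?}\label{sec curves}

We first measure how much positivity survives along a nef curve when that curve is subtracted.

\begin{lem}\label{zariski}
On a smooth projective surface, let $M$ be a nef $\bQ$-divisor and $C$ a nef curve. Put $v=M^2$ and $d=(M\cdot C)$, and assume $v>2d$. Then $M-C$ is big, and its Zariski decomposition $M-C=P+N$ satisfies
\[
(P\cdot C)\geq d-\frac{d^2}v .
\]
\end{lem}

\begin{proof}
Both $(M-C)^2$ and $(M\cdot(M-C))$ are positive, so $M-C$ is big. Put $e=P^2>0$ and $p=(P\cdot C)$. By the Hodge index theorem, $d$ and $p$ are positive. Since $(P\cdot N)=0$, we have $(M\cdot P)=e+p$. Therefore
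\[
v=(M\cdot(P+C+N))\geq e+p+d .
\]
The class $pM-dP$ is orthogonal to $C$ and $C^2\geq0$, so $(pM-dP)^2\leq0$. That is,
\[
(v-2d)p^2\leq e\,d\,(2p-d).
\]
The left side is positive, so $2p>d$, and we may replace $e$ by its upper bound $v-d-p$. The resulting inequality factors as $(p-d)\big(vp-d(v-d)\big)\leq0$. Hence $p\geq d(v-d)/v$.
\end{proof}

We return to Subsection \ref{pencil}, with any admissible $\mu$. Let $C$ be a nef curve on $S$, possibly singular, and put $\zeta:=(H\cdot C)>0$. Adjunction gives
\begin{equation}\label{adj}
\zeta=2-2p_a(C)+C^2+(E|_S\cdot C),
\end{equation}
and the last two terms are non-negative.

\begin{prop}\label{curves}
With this notation, the following hold.
\begin{itemize}
\item[(i)] If $n$ is a positive integer with $n+1-\mu>\frac\zeta\xi+\max\{\frac1\zeta,\frac\zeta\xi\}$, then $n\zeta\geq 2p_a(C)$.
\item[(ii)] If $\zeta<2$, then $\frac1\zeta\leq\mu+\frac\zeta\xi$.
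\end{itemize}
\end{prop}

\begin{proof}
(i). Apply Lemma \ref{zariski} to $M=M_{n,1}\equiv(n+1-\mu)H$. The hypothesis says precisely that $v>2d$ and $d-d^2/v>1$. So $M=C+P+N$, where $N\geq0$, $P$ is nef and big, and $(P\cdot C)>1$. As $C$ is nef, $(\roundup P\cdot C)\geq2$. Put
\[
G:=K_S+C+\roundup P\leq K_S+\roundup M .
\]
Then $(G\cdot C)\geq2p_a(C)$, and $H^0(S,G)\to H^0(C,G|_C)$ is surjective by (B).

The line bundle $\OO_C(G)$ is globally generated. Indeed, a base point $z$ would give $H^1(\mathfrak m_z\OO_C(G))\neq0$, and so by duality an injection $\mathfrak m_z\OO_C(G)\to\omega_C$. This is impossible because $\chi(\mathfrak m_z\OO_C(G))\geq p_a(C)>\chi(\omega_C)$.

We can therefore pick nonzero $\phi_0,\phi_1\in H^0(S,G)$ such that the divisors $G+\divv\phi_i$ have no common point on $C$. Let $G'$ be the smallest divisor with $G'+\divv\phi_i\geq0$ for $i=0,1$. Then $G-G'$ is disjoint from $C$, and $G'\leq nH$ by (\ref{incl2}). Since $C$ is nef,
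\[
n\zeta\geq(G'\cdot C)=(G\cdot C)\geq2p_a(C).
\]

(ii). By (\ref{adj}), $p_a(C)\geq1$. Suppose $\frac1\zeta>\mu+\frac\zeta\xi$, and take $n=\roundup{2/\zeta}-1\geq1$. Then $\frac1\zeta>\frac\zeta\xi$ and
\[
n+1-\mu\geq\frac2\zeta-\mu>\frac1\zeta+\frac\zeta\xi .
\]
Part (i) gives $n\zeta\geq2$, contrary to the choice of $n$.
\end{proof}

\section{\bf Birationality}\label{sec bir}

\subsection{Separating points on a surface}

The next lemma is a known theorem of Reider type; see \cite[\S2]{EL}, \cite{Masek} and \cite[Theorem 2.8]{CCCJ}. We include a proof by Sakai's method \cite{Sakai2}.

\begin{lem}\label{reider}
Let $M$ be a nef $\bQ$-divisor on a smooth projective surface $T$. Let $k$ be a positive integer and $d$ a real number with $k<d\leq2k$. Assume that $M^2>d^2/(d-k)$ and that $(M\cdot C)\geq d$ for all nef curves $C$. Then there is a countable union of curves $\Sigma\subset T$ such that sections of $K_T+\roundup M$ take arbitrary values at any $k$ distinct points outside $\Sigma$.
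\end{lem}

\begin{proof}
Let $\Sigma$ consist of $\Supp M$ and all integral curves of negative self-intersection. Let $\sigma:T'\to T$ blow up the $k$ points, with exceptional curves $\Gamma_i$. Since $v:=M^2>d^2/(d-k)\geq4k$, the divisor $\sigma^*M-2\sum\Gamma_i$ is big. Let $P'+N'$ be its Zariski decomposition, and put $P=\sigma_*P'$ and $N=\sigma_*N'$. With $\alpha_i=(P'\cdot\Gamma_i)\geq0$ we have
\[
M=P+N,\quad P'=\sigma^*P-\sum\alpha_i\Gamma_i,\quad N'=\sigma^*N-\sum(2-\alpha_i)\Gamma_i .
\]
Put $w=(M\cdot P)$ and $z=(M\cdot N)$, so that $w+z=v$.

We first show that $w>d$. Put $a=\sum\alpha_i$ and $e=P'^2=w-2a>0$. The Hodge index theorem gives
\[
w^2\geq vP^2=v\Big(e+\sum\alpha_i^2\Big)>4ke+4a^2 .
\]
As $w^2-4a^2=e(w+2a)$, we get $2w>w+2a>4k\geq2d$.

Next, $(P'\cdot N')=0$ and $N^2\leq z^2/v$ give
\[
\frac{z(v-z)}v\leq z-N^2=(P\cdot N)=\sum\alpha_i(2-\alpha_i)\leq k<\frac{d(v-d)}v .
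\]
Thus $z\notin[d,v-d]$. Since $z=v-w<v-d$, we conclude that $z<d$.

Any integral curve through one of the $k$ points is nef. Because $z<d$, its coefficient in $N$ is less than $1$. Hence both $\roundup P$ and the effective divisor $\roundup M-\roundup P$ miss the $k$ points. The coefficient of $\Gamma_i$ in $P'$ is at most $-2$, so
\[
K_{T'}+\roundup{P'}=\sigma^*(K_T+\roundup P)-\sum n_i\Gamma_i\quad\text{with all }n_i\geq1 .
\]
This divisor has no $H^1$, by (B). It follows that $H^1\big(T,\OO_T(K_T+\roundup P)\otimes\prod\mathfrak m_i^{n_i}\big)=0$, where the $\mathfrak m_i$ are the ideals of the points. So sections of $K_T+\roundup P$ take arbitrary values at the points, and the same holds for $K_T+\roundup M$.
\end{proof}

\subsection{Key theorem}

Keep the notation of Subsection \ref{pencil}, with $\mu$ admissible.

\begin{thm}\label{key}
Let $b,c$ be positive real numbers with $b\leq c$, $\mu\leq c$ and $bc\,\xi>1$. Assume $(H\cdot C)\geq\frac1c$ for every nef curve $C$ on a general fiber $S$. Then $\varphi_{-m}$ is birational whenever $m+1\geq\mu+b+2c$.
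\end{thm}

\begin{proof}
Let $(j,k)$ be $(1,2)$ or $(2,1)$, and put $d=k+\frac bc\in(k,2k]$. We have $M_{m,j}\equiv\lambda H$ with $\lambda=m+1-j\mu\geq b+kc=cd$. So $(M_{m,j}\cdot C)\geq d$ for all nef curves $C$, and
\[
M_{m,j}^2>\frac{c^2d^2}{bc}=\frac{d^2}{d-k}.
\]
Hence Lemmas \ref{lift} and \ref{reider} both apply to $M_{m,j}$.

For $(j,k)=(2,1)$ they give a nonzero section $\phi$ of $K_Y+\roundup{(m+1)L-2F}-S$. By (\ref{incl1}), $\phi\cdot H^0(Y,S)\subset H^0(X,-mK_X)$. Thus $f$ factors rationally through $\varphi_{-m}\circ\pi$.

For $(j,k)=(1,2)$ they show that $\varphi_{-m}\circ\pi$ is injective on a general fiber $S$ away from countably many curves, hence birational on $S$. These two facts imply that $\varphi_{-m}$ is birational.
\end{proof}

\begin{cor}\label{criterion}
If $m$ is a positive integer with
\begin{equation}\label{nine}
(m+1)(m+1-3\mu)\,\xi>9,
\end{equation}
then $\varphi_{-m'}$ is birational for all $m'\geq m$.
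\end{cor}

\begin{proof}
Take $c=\frac{m+1}3$ and $b=c-\mu$. Then $b>0$, $bc\,\xi>1$ and $\mu+b+2c=m+1$. If a nef curve on $S$ had degree $\zeta<\frac1c$, then $\zeta<2$ and
\[
\mu+\frac\zeta\xi<\mu+b=c<\frac1\zeta,
\]
contradicting Proposition \ref{curves}(ii). So Theorem \ref{key} applies.
\end{proof}

\begin{example}
On $X_{66}$ we have $\xi=\frac1{66}$, and $\mu=5$ is admissible. For $m=32$ the left side of (\ref{nine}) equals $9$, while $\varphi_{-32}$ is not birational. So the criterion is sharp.
\end{example}

\subsection{The bounds $89$ and $39$}

\begin{proof}[Proof of Theorem \ref{main2}]
We check (\ref{nine}) for $m=89$. If $\xi\geq\frac1{600}$, take $\mu=8$ and note that $90\cdot66/600>9$.

If $\xi<\frac1{600}$, then $\frac53V\geq\frac1{198}>3\xi$ by Theorem \ref{CC}. By (C), $\frac53L-S_0$ is big, so $\mu=\frac53$ is admissible. Lemma \ref{index} gives $\xi\geq\frac1{840}$, and $90\cdot85/840>9$.
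\end{proof}

For the rest of the paper let $\rho(X)=1$, and write $D\equiv-sK_X$ with $s\in\bQ$. By (\ref{D}), $0<s\leq8$ and $\mu=s$ is admissible. We have $\xi=sV$ and $y=s^2V$. Theorem \ref{CC} and Proposition \ref{42} therefore give
\begin{equation}\label{xi}
\xi\geq\max\Big\{\frac s{330},\ \frac1{42s}\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1} for $m\geq39$]
If $s\leq3$, then $40(40-3s)\xi\geq40\cdot31/126>9$. If $3\leq s\leq8$, then $s(40-3s)\geq93$, so $40(40-3s)\xi\geq40\cdot93/330>9$. Now apply Corollary \ref{criterion}.
\end{proof}

At this point both birationality theorems of \cite{CJ} are proved.

\subsection{The optimal bound}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $\Theta:=34(34-3s)\xi$. By Corollary \ref{criterion}, we are done whenever $\Theta>9$. This holds in each of the following situations.
\begin{itemize}
\item If $s\leq2$, then $\Theta\geq34\cdot28/84>9$ by (\ref{xi}).
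\item If $s=3$, then $y=9V>\frac1{42}$, so $y\geq\frac1{30}$ by Proposition \ref{42}. Hence $\xi\geq\frac1{90}$ and $\Theta\geq34\cdot25/90>9$.
\item If $4\leq s\leq7$, then $s(34-3s)\geq88$ and $\Theta\geq34\cdot88/330>9$.
\item If $2\leq s\leq8$ and $V\geq\frac1{210}$, then $s(34-3s)\geq56$ and $\Theta\geq34\cdot56/210>9$.
\end{itemize}
By Lemma \ref{index}, both $r_XV$ and $s^2r_XV$ are integers. If $s\notin\ZZ$, the square of its denominator divides $r_XV$, so $V\geq\frac4{840}=\frac1{210}$. (Such divisibility is familiar from the study of Fano indices \cite{Suzuki}.) The only remaining case is therefore
\[
s=\mu=8,\qquad V<\tfrac1{210}.
\]
Here $r_X>210$, so the basket has at least two points, and (\ref{c2}) gives $r_Q\leq22$ for all $Q$. Also $\xi\geq\frac8{330}>\frac1{44}$. By Theorem \ref{key} with $(b,c)=(4,11)$, it suffices to show that every nef curve $C$ on $S$ has degree $\zeta\geq\frac1{11}$.

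Suppose $\zeta<\frac1{11}$. Then $\zeta/\xi<4$, and Proposition \ref{curves}(ii) gives $1/\zeta<12$. So Proposition \ref{curves}(i) applies with $n=23$ and yields $2p_a(C)\leq23\zeta<4$. Thus $2-2p_a(C)+C^2$ is a non-negative integer. By (\ref{adj}) it must vanish, and $\zeta=(E|_S\cdot C)$.

We finish by looking at discrepancies, as in the proof of \cite[Proposition 5.7(iii)]{CJ}. Each coefficient of $E$ lies in $\frac1r\ZZ_{\geq0}$, where $r\leq22$ is the index of some point of $X$. Each component of $E$ has non-negative integral intersection with $C$, since $C$ is nef on $S$. So $\zeta$ is a sum of fractions $\frac1r$ with $r\leq22$, repetitions allowed. Two such fractions add up to at least $\frac1{11}$, and a single one cannot lie strictly between $\frac1{12}$ and $\frac1{11}$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V. Alexeev, {\it General elephants of $\bQ$-Fano 3-folds}, Compositio Math. {\bf 91} (1994), 91--116.

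\bibitem{CC} J. A. Chen, M. Chen, {\it An optimal boundedness on weak $\bQ$-Fano 3-folds}, Adv. Math. {\bf 219} (2008), 2086--2104.

\bibitem{CCCJ} J.-J. Chen, J. A. Chen, M. Chen, Z. Jiang, {\it On quint-canonical birationality of irregular threefolds}, Proc. Lond. Math. Soc. {\bf 122} (2021), 234--258.

\bibitem{C} M. Chen, {\it On anti-pluricanonical systems of $\bQ$-Fano 3-folds}, Sci. China Math. {\bf 54} (2011), 1547--1560.

\bibitem{CJ} M. Chen, C. Jiang, {\it On the anti-canonical geometry of $\bQ$-Fano threefolds}, J. Differential Geom. {\bf 104} (2016), 59--109; arXiv:1408.6349.

\bibitem{CJ2} M. Chen, C. Jiang, {\it On the anti-canonical geometry of weak $\bQ$-Fano threefolds II}, Ann. Inst. Fourier {\bf 70} (2020), 2473--2542.

\bibitem{EL} L. Ein, R. Lazarsfeld, {\it Global generation of pluricanonical and adjoint linear series on smooth projective threefolds}, J. Amer. Math. Soc. {\bf 6} (1993), 875--903.

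\bibitem{Fletcher} A. R. Iano-Fletcher, {\it Working with weighted complete intersections}, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000, 101--173.

\bibitem{JZ} C. Jiang, Y. Zou, {\it On the anti-canonical geometry of weak $\bQ$-Fano threefolds, III}, Nagoya Math. J. {\bf 253} (2024); arXiv:2201.11814.

\bibitem{KMM} Y. Kawamata, K. Matsuda, K. Matsuki, {\it Introduction to the minimal model problem}, Adv. Stud. Pure Math. {\bf 10} (1987), 283--360.

\bibitem{KMMT} J. Koll\'ar, Y. Miyaoka, S. Mori, H. Takagi, {\it Boundedness of canonical $\bQ$-Fano 3-folds}, Proc. Japan Acad. Ser. A {\bf 76} (2000), 73--77.

\bibitem{KM} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{Laz} R. Lazarsfeld, {\it Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Masek} V. Ma\c{s}ek, {\it Very ampleness of adjoint linear systems on smooth surfaces with boundary}, Nagoya Math. J. {\bf 153} (1999), 1--29.

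\bibitem{YPG} M. Reid, {\it Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. {\bf 46} (1987), Part 1, 345--414.

\bibitem{Sakai1} F. Sakai, {\it Weil divisors on normal surfaces}, Duke Math. J. {\bf 51} (1984), 877--887.

\bibitem{Sakai2} F. Sakai, {\it Reider--Serrano's method on normal surfaces}, Lecture Notes in Math. {\bf 1417}, Springer, 1990, 301--319.

\bibitem{Suzuki} K. Suzuki, {\it On Fano indices of $\bQ$-Fano 3-folds}, Manuscripta Math. {\bf 114} (2004), 229--246.

\end{thebibliography}

\end{document}
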